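\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cx}{\leq_{cx}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short construction of a strongly injective martingale coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Hobson and Norgilas: if $\mu$ and $\nu$ are in convex order on $\R$ and $\nu$ has no atoms, then they have a martingale coupling $\mu(dx)\pi_x(dy)$ in which the supports of the laws $\pi_x$ partition the support of $\nu$. Each atom of $\mu$ is sent to an interval, the rest of $\mu$ is exhausted by small two-point couplings, and the points left uncovered are absorbed on a null set. A purely atomic $\mu$ needs one further argument, which also fills a gap in the original proof.
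\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be probability measures on $\R$ with finite first moments, and assume that $\mu\cx\nu$, that is, $\int\phi\,d\mu\leq\int\phi\,d\nu$ for every convex $\phi$. Strassen~\cite{Strassen} showed that there is a martingale $(X,Y)$ with these marginals. When $\nu$ is continuous (has no atoms), can the martingale be chosen so that $Y$ determines $X$? Hobson and Norgilas~\cite{HN}, who credit the question to Ruodu Wang, answered it in a form which allows no exceptional values of $Y$. Our aim is to give a simple proof of their theorem.

We first recall their definitions. Write $\supp(\eta)$ for the closed support of a measure $\eta$. Let $I_\eta$ be the open interval from $\inf\supp(\eta)$ to $\sup\supp(\eta)$, with an endpoint added if it is an atom of $\eta$, and put $\supp_I(\eta)=\supp(\eta)\cap I_\eta$. By a \emph{martingale coupling} of $\mu$ and $\nu$ we mean a Borel set $\Gamma$ with $\mu(\Gamma^c)=0$, together with a Borel family $(\pi_x)_{x\in\Gamma}$ of probability measures, such that every $\pi_x$ has mean $x$ and $\int_\Gamma\pi_x\,\mu(dx)=\nu$. Throughout, $S_x=\supp_I(\pi_x)$, and a point is \emph{covered} if it lies in some $S_x$.

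\begin{defn}
A martingale coupling is \emph{disjoint} if the sets $S_x$, $x\in\Gamma$, are pairwise disjoint subsets of $\supp(\nu)$. Its \emph{missed set} is $N=\supp(\nu)\setminus\bigcup_{x\in\Gamma}S_x$. It is \emph{strongly injective} if it is disjoint and $N=\emptyset$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.3 and Remark 1.4]{HN}}]\label{thm:main}
If $\mu\cx\nu$ and $\nu$ is continuous, then $\mu$ and $\nu$ have a strongly injective martingale coupling. If $\mu$ is continuous too, every $\pi_x$ can be taken to have finite support, so that $S_x=\supp(\pi_x)$.
\end{thm}

\begin{rem}\label{rem:seven}
For continuous $\mu$, our $\pi_x$ charges at most two points for $\mu$-a.e.\ $x$, and at most seven points for every $x\in\Gamma$.
\end{rem}

The almost sure version of the result, $X=\theta(Y)$, was proved by Nutz, Wang and Zhang~\cite{NWZ}; see Ercan~\cite{Ercan} for recent work on that version in higher dimensions. It does not give Theorem~\ref{thm:main} directly, since mutually singular laws may have the same closed support. Both \cite{HN} and \cite{NWZ} rest on the fine structure of the left-curtain coupling of Beiglb\"ock and Juillet~\cite{BJ}. In \cite{NWZ} the marginals are cut into countably many pieces on which that coupling is injective. In \cite{HN} they are cut into pieces on which left- and right-curtain couplings can be alternated, and most of the work goes into controlling the alternation.

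We also use countably many pieces, but we make them small. If $\mu$ and $\nu$ are continuous and distinct, their potentials are strictly ordered on some interval. Any sufficiently small martingale transport inside a compact part of that interval can then be removed without destroying the convex order, so we are free to remove one which is visibly injective. A maximal family of such pieces leaves two equal measures. We make no attempt to cover every point along the way, because one modification on a null set does this at the end. The proof uses no curtain coupling, no decomposition theorem and not even Strassen's theorem. It does not, however, give the semi-explicit description of the coupling obtained in~\cite{HN}.

Two ingredients are borrowed, and we reprove both. Our pieces are carried by two increasing functions found by matching mass and mean, as in Hobson and Neuberger~\cite[Section 6.3]{HNeu}; see also Jourdain and Shao~\cite{JS}. Our windows are the shadows of single atoms from \cite[Example 4.7]{BJ}, and removing them first follows \cite[Section 3.2]{HN}.

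Section~\ref{sec:examples} contains two examples and Section~\ref{sec:prelim} some standard facts. In Section~\ref{sec:reductions} we remove the atoms of $\mu$ and show how to absorb a missed set. Section~\ref{sec:block} treats continuous marginals, which proves the theorem unless $\mu$ is purely atomic. That case is settled in Section~\ref{sec:atomic}.

\section{Examples}\label{sec:examples}

When $f(x)<x<h(x)$, let $\pi^{f,h}_x$ be the unique probability measure on $\{f(x),h(x)\}$ with mean $x$. It charges both points. The first example shows the shape of our pieces and the freedom which a null set provides.

\begin{eg}
Let $\mu$ be uniform on $[-1,1]$ and $\nu$ uniform on $[-3,-1]\cup[1,3]$. Take $\Gamma=(-1,1)$, $f(x)=x-2$ and $h(x)=x+2$. Then $(\pi_x^{f,h})_{x\in\Gamma}$ is a disjoint coupling with $N=\{\pm1,\pm3\}$. It becomes strongly injective if $\pi_0$ is replaced by the uniform law on $\{\pm1,\pm2,\pm3\}$.
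\end{eg}

If $\mu$ is purely atomic there may be no such freedom.

\begin{eg}\label{eg:gap}
Let $\mu=\frac12(\delta_{-1}+\delta_1)$. Let $\nu$ be symmetric, with density $\frac16$ on $(0,1)$, zero on $(1,2)$, $\frac1{12}$ on $(2,4)$ and $\frac16e^{4-y}$ on $(4,\infty)$. The restriction of $\nu$ to $(-4,1)$ has mass $\frac12$ and mean $-1$. Giving it to the atom $-1$, and the rest of $\nu$ to the atom $1$, yields a disjoint coupling with
\[
S_{-1}=(-4,-2]\cup[-1,1),\qquad S_1=(-\infty,-4]\cup[2,\infty),\qquad N=\{1\}.
\]
The only law carried by $N$ is $\delta_1$, and the index $1$ is already in use. So this coupling cannot be extended to a strongly injective one. By symmetry, starting with the other atom fails too.
\end{eg}

The reduction in \cite[Section 3.2]{HN} uses the claim that no atom of $\mu$ is missed in this procedure ($\Gamma_a\cap\Gamma_b=\emptyset$ in the notation there). Example~\ref{eg:gap} shows that the claim can fail for every ordering of the atoms. Section~\ref{sec:atomic} is needed only to deal with this.

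\section{Notation and preliminaries}\label{sec:prelim}

From now on measures are finite with finite first moment, and the definitions above apply to any two measures of equal mass. The mean of a non-zero measure is its first moment divided by its mass.

Put $P_\eta(z)=\int(z-y)^+\eta(dy)$. For $\mu,\nu$ with equal masses and equal first moments, put $D_{\mu,\nu}=P_\nu-P_\mu$. We use the following standard facts. The first is in \cite[Section 3.A]{SS}, and the others follow directly from the definition.
\begin{itemize}
\item[(D1)] $\mu\cx\nu$ if and only if the masses agree, the first moments agree, and $D_{\mu,\nu}\geq0$.
\item[(D2)] $D_{\mu,\nu}$ is continuous, tends to $0$ at $\pm\infty$, and has right derivative $(\nu-\mu)((-\infty,z])$ at $z$. So it is concave on any open $\nu$-null interval and convex on any open $\mu$-null interval.
\item[(D3)] If $\mu$ and $\nu$ are carried by an interval with endpoints $a<b$, then $D_{\mu,\nu}$ vanishes outside $(a,b)$ and is at most $(b-a)\nu(\R)$.
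\end{itemize}

The quantile function of $\eta$ is $G(u)=\inf\{y:\eta((-\infty,y])\geq u\}$, $0<u<\eta(\R)$. It takes values in $\supp(\eta)$, maps Lebesgue measure to $\eta$, and is strictly increasing if $\eta$ is continuous. A strictly increasing function on a Borel set maps Borel sets to Borel sets and has a Borel inverse. This accounts for all the measurability we need.

Finally, suppose that $\rho$ charges both $(-\infty,x)$ and $(x,\infty)$, and let $a_\pm=\int(y-x)^\pm\rho(dy)>0$. We write $\rho^{[x]}$ for the probability measure proportional to $a_+\rho|_{(-\infty,x]}+a_-\rho|_{(x,\infty)}$. It has mean $x$, and $\supp_I(\rho^{[x]})=\supp_I(\rho)$.

\section{Reductions of the problem}\label{sec:reductions}

\subsection{Removing the atoms of the initial law}\label{ssec:atoms}

A \emph{window} of a continuous measure $\nu$ is an open interval $W$, possibly unbounded, with $\nu(W)>0$ and $I_{\nu|_W}=W$. Its mass and mean are those of $\nu|_W$. A window contains its mean, and $\supp_I(\nu|_W)=W\cap\supp(\nu)$.

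\begin{lem}\label{lem:window}
Let $\nu$ be continuous. A window of $\nu$ is determined by its mass and mean. If $\mu\cx\nu$ and $0<m\leq\mu(\{x\})$, then $\nu$ has a window $W$ of mass $m$ and mean $x$, and $\mu-m\delta_x\cx\nu|_{W^c}$.
\end{lem}

\begin{proof}
Let $\nu$ have mass $M$ and quantile function $G$. The windows of mass $m$ correspond under $G$ to the intervals $(u,u+m)$, $0\leq u\leq M-m$. Their first moment $\Phi(u)=\int_u^{u+m}G$ is continuous and strictly increasing in $u$, which gives uniqueness. If $m=M$ then $\Phi(0)=mx$. Otherwise, with $k=G(m)$,
\[
m(k-x)\leq P_\mu(k)\leq P_\nu(k)=mk-\Phi(0).
\]
So $\Phi(0)\leq mx$, and by reflection $\Phi(M-m)\geq mx$. Hence $W$ exists.

By (D3), the function $D_{\mu-m\delta_x,\nu|_{W^c}}=D_{\mu,\nu}-D_{m\delta_x,\nu|_W}$ equals $D_{\mu,\nu}\geq0$ outside $W$. By (D2) it is concave on $W$, with non-negative limits at both ends. So it is non-negative everywhere.
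\end{proof}

To \emph{serve} an atom $x$ of mass $m$ is to set $\pi_x=\nu|_W/m$ and pass to the residual pair $(\mu-m\delta_x,\nu|_{W^c})$. Suppose that we serve a finite or infinite sequence of atoms $x_1,x_2,\dots$ in turn, with masses $m_k$, windows $W_k$ and residual targets $\nu_k$, where $\nu_0=\nu$. Put $U=\bigcup_kW_k$. Since windows are open,
\begin{equation}\label{eq:Sx}
S_{x_k}=W_k\cap\supp(\nu_{k-1})\subseteq W_k\setminus\bigcup_{j<k}W_j .
\end{equation}
Thus the sets $S_{x_k}$ are disjoint from each other and from $\supp(\nu|_{U^c})$. By (D1) and dominated convergence,
\begin{equation}\label{eq:residual}
\mu-\sum_km_k\delta_{x_k}\cx\nu|_{U^c}.
\end{equation}

\subsection{Absorbing the missed set}

\begin{lem}\label{lem:absorb}
A disjoint coupling with Borel missed set $N$ can be made strongly injective, by changes on a $\mu$-null set of indices, in each of the following cases.
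\begin{itemize}
\item[(a)] There is a Borel set $\Gamma_c\subseteq\Gamma$, of positive $\mu$-measure and containing no atom of $\mu$, such that $\pi_x$ is carried by at most two points for each $x\in\Gamma_c$.
\item[(b)] $N\cap\Gamma=\emptyset$.
\item[(c)] $\Gamma$ is countable, and $N$ is closed and has at least two points.
\end{itemize}
In case (a), each new law is carried by at most seven points.
\end{lem}

\begin{proof}
(a) Choose a compact $L\subseteq\Gamma_c$ with $\mu(L)>0$, and let $Q:(0,1)\to L$ be the quantile function of $\mu|_L/\mu(L)$. Enumerate the rationals as $(r_n)_{n\geq1}$ and put $\kappa(y)=\sum_{n:r_n<y}4^{-n}$. Then $\kappa:\R\to(0,\frac13)$ is strictly increasing. Its range is Lebesgue null, since its values have only the digits $0$ and $1$ in base $4$. So the maps
\[
\xi_i(y)=Q\big(\kappa(y)+i/3\big),\qquad i=0,1,2,
\]
are strictly increasing, have disjoint $\mu$-null ranges in $\Gamma_c$, and satisfy $\xi_0<\xi_1<\xi_2$. For each $y\in N$, delete $\xi_0(y)$ and $\xi_2(y)$ from $\Gamma$ and replace $\pi_{\xi_1(y)}$ by
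\[
\big(\delta_y+\pi_{\xi_0(y)}+\pi_{\xi_1(y)}+\pi_{\xi_2(y)}\big)^{[\xi_1(y)]}.
\]
This is defined because the means of $\pi_{\xi_0(y)}$ and $\pi_{\xi_2(y)}$ lie on either side of $\xi_1(y)$, and it is a Borel function of $y$. Its support consists of $y$ and the three supports it replaces. So every point of $\supp(\nu)$ is now covered exactly once.

(b) Add each $y\in N$ to $\Gamma$, with $\pi_y=\delta_y$.

(c) Take a discrete measure $\rho$ on $N$ whose atoms are dense in $N$ and include $\min N$ and $\max N$ when these exist. Then $\supp_I(\rho)=N$. Choose $x\notin\Gamma$ with $\inf N<x<\sup N$, and add it to $\Gamma$ with $\pi_x=\rho^{[x]}$.
\end{proof}

\section{The construction for a continuous initial law}\label{sec:block}

In this section $\mu\cx\nu$ and both measures are continuous.

\subsection{A building block}

\begin{defn}
A \emph{block} for $(\mu,\nu)$ consists of Borel sets $A$ and $B$ with $\mu(B)>0$, and strictly increasing functions $f,h:B\to\R$ with disjoint ranges and $f(x)<x<h(x)$, such that
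\begin{equation}\label{eq:block}
\int_B\pi^{f,h}_x\,\mu(dx)=\nu|_A .
\end{equation}
Its \emph{cost} is the function $D_{\mu|_B,\nu|_A}$, which is non-negative by Jensen's inequality.
\end{defn}

\begin{lem}\label{lem:block}
If $\mu\neq\nu$, there is a block whose cost is everywhere at most $D_{\mu,\nu}$.
\end{lem}

\begin{proof}
The function $D=D_{\mu,\nu}$ is non-negative, $C^1$ and not identically zero. Let $(\alpha,\beta)$ be a component of $\{D>0\}$. Both $D$ and $D'$ tend to zero at its ends. So $D$ is not convex on $(\alpha,\beta)$, and there is a point $x_0\in(\alpha,\beta)\cap\supp(\mu)$. Moreover $\nu$ charges $(\alpha,x_0)$, for otherwise $D'\leq0$ there and $D(x_0)\leq0$. Likewise $\nu$ charges $(x_0,\beta)$. Choose $\alpha<a<c<x_0<d<b<\beta$ such that $\nu$ charges $(a,c)$ and $(d,b)$. Then choose a compact interval $J\subset(c,d)$ around $x_0$, so short that $m=\mu(J)>0$ satisfies
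\begin{equation}\label{eq:small}
m\leq\nu((a,c)),\qquad m\leq\nu((d,b)),\qquad (b-a)m\leq\min_{[a,b]}D .
\end{equation}

Let $F$, $G_-$ and $G_+$ be the quantile functions of $\mu|_J$, $\nu|_{(a,c)}$ and $\nu|_{(d,b)}$. They are bounded and strictly increasing, and $G_-\leq c<F<d\leq G_+$. By the intermediate value theorem, for each $t\in[0,m]$ there are $p(t),q(t)\geq0$ with
\begin{equation}\label{eq:pq}
p(t)+q(t)=t,\qquad \int_0^{p(t)}G_-+\int_0^{q(t)}G_+=\int_0^tF .
\end{equation}
For $s<t$ it follows that
\[
\int_{p(s)}^{p(t)}(G_--d)+\int_{q(s)}^{q(t)}(G_+-d)=\int_s^t(F-d)<0 .
\]
If $p(t)\leq p(s)$, then $q(t)>q(s)$ and both terms on the left are non-negative, which is impossible. So $p$ is strictly increasing. The same argument with $c$ in place of $d$ shows that $q$ is strictly increasing. As $p(t)+q(t)=t$, both are $1$-Lipschitz. The substitution rule for Lipschitz increasing functions now turns \eqref{eq:pq} into
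\begin{equation}\label{eq:weights}
p'+q'=1,\qquad p'\,G_-(p)+q'\,G_+(q)=F\qquad\text{a.e.\ on }(0,m).
\end{equation}

Let $B=F((0,m))$, so that $\mu|_B=\mu|_J$, and define
\[
f(F(t))=G_-(p(t)),\qquad h(F(t))=G_+(q(t)),\qquad 0<t<m.
\]
These functions are strictly increasing, with $f\leq c$ and $h\geq d$. By \eqref{eq:weights}, the weights of $\pi^{f,h}_{F(t)}$ are $p'(t)$ and $q'(t)$ for a.e.\ $t$. Substituting again,
\[
\int_B\pi_x^{f,h}\,\mu(dx)=\int_0^m\pi^{f,h}_{F(t)}\,dt
=\int_0^{p(m)}\delta_{G_-(u)}\,du+\int_0^{q(m)}\delta_{G_+(u)}\,du=\nu|_A ,
\]
where $A$ is the union of initial segments of $(a,c)$ and $(d,b)$ with $\nu$-masses $p(m)$ and $q(m)$. The bound on the cost follows from (D3) and \eqref{eq:small}.
\end{proof}

\subsection{Exhaustion by countably many blocks}

\begin{prop}\label{prop:cts}
There is a disjoint coupling of $\mu$ and $\nu$, with Borel missed set, in which every $\pi_x$ is carried by at most two points.
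\end{prop}

\begin{proof}
Consider families of blocks $(A_n,B_n,f_n,h_n)$ in which the $A_n$ are pairwise disjoint, the $B_n$ are pairwise disjoint, and the sum of the costs is at most $D_{\mu,\nu}$. Such a family is countable, since $\mu(B_n)>0$. The conditions can be checked on finite subfamilies, so by Zorn's lemma there is a maximal family, possibly empty. Put
\[
\mu'=\mu-\sum_n\mu|_{B_n},\qquad \nu'=\nu-\sum_n\nu|_{A_n}.
\]
By (D1), $\mu'\cx\nu'$. If $\mu'\neq\nu'$, Lemma~\ref{lem:block} gives a block $(A,B,f,h)$ for $(\mu',\nu')$ with cost at most $D_{\mu',\nu'}$. After deleting $\bigcup_nA_n$ from $A$ and $\bigcup_nB_n$ from $B$, it is a block for $(\mu,\nu)$ with the same cost, and it enlarges the family. Hence $\mu'=\nu'$. This measure is therefore carried by $\Gamma_0=\supp(\nu)\setminus\bigcup_n(A_n\cup B_n)$.

Let $\Gamma_n$ be the set of $x\in B_n$ for which $f_n(x)$ and $h_n(x)$ both lie in $A_n\cap\supp(\nu)$. By \eqref{eq:block}, $\mu(B_n\setminus\Gamma_n)=0$. Set $\pi_x=\pi_x^{f_n,h_n}$ on $\Gamma_n$ for $n\geq1$, and $\pi_x=\delta_x$ on $\Gamma_0$. This is a disjoint coupling, and it covers the Borel set $\Gamma_0\cup\bigcup_{n\geq1}\big(f_n(\Gamma_n)\cup h_n(\Gamma_n)\big)$.
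\end{proof}

\section{The construction for a purely atomic initial law}\label{sec:atomic}

If $\mu$ is purely atomic, serving all its atoms already gives a disjoint coupling. We shall see that the only obstruction to completing it is the one in Example~\ref{eg:gap}, where the missed set is a single atom of $\mu$. In that example the remedy is to reserve $\nu|_{[-1,1]}$ for the atom $1$ before serving the atom $-1$. We reduce the general case to the same remedy.

\begin{lem}\label{lem:nest}
Let $W$ be a window of a continuous measure $\eta$, and let $J$ be an interval which meets $W$. If $V$ is a window of $\eta|_{J^c}$ with the same mass and mean as $W$, then $\overline J\subseteq V$.
\end{lem}

\begin{proof}
Otherwise $\eta|_{V\setminus J}$ lies on one side of $J$, so $V\cap J=\emptyset$. Then $V$ is a window of $\eta$, and $V=W$ by uniqueness. But $W$ meets $J$.
\end{proof}

Say that a window $W$ of $\eta$ \emph{strands} a finite endpoint $e$ if $e\notin\supp(\eta|_{W^c})$, that is, if $\eta$ has no mass immediately beyond $e$. We have the disjoint union
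\begin{equation}\label{eq:strand}
\supp(\eta)=\big(W\cap\supp(\eta)\big)\,\cup\,\supp(\eta|_{W^c})\,\cup\,\{\text{points stranded by }W\}.
\end{equation}

\begin{prop}\label{prop:atomic}
If $\mu\cx\nu$, $\mu$ is purely atomic and $\nu$ is continuous, then $\mu$ and $\nu$ have a strongly injective martingale coupling.
\end{prop}

\begin{proof}
Suppose not. Serve all the atoms in any sequence. By \eqref{eq:strand}, the part of $\supp(\nu)$ not covered after $k$ steps consists of $\supp(\nu_k)$ and the finitely many points stranded so far, and no point is stranded twice. So the missed set is closed and contains every stranded point. By Lemma~\ref{lem:absorb}(b) and (c),
\begin{equation}\label{eq:one}
\text{for every enumeration of the atoms, the missed set is a single atom of $\mu$.}
\end{equation}

\emph{Step 1: exchanging two atoms.} Suppose that finitely many atoms have been served without stranding a point, leaving the target $\eta$. Let $x\neq x'$ be unserved atoms with windows $W,W'$ in $\eta$, and suppose that $W$ strands a point. By \eqref{eq:one} that point is an atom of $\mu$. We claim that
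\begin{equation}\label{eq:iff}
W'\text{ strands a point}\iff W\cap W'\neq\emptyset .
\end{equation}
If the windows are disjoint and both strand a point, then serving $x$ and then $x'$ strands two points, contrary to \eqref{eq:one}. If they meet, then by Lemma~\ref{lem:nest} the window $V$ of $x'$ in $\eta|_{W^c}$ contains $W$. So $V$ is the window of $\eta$ with the mass and mean of the two atoms combined, and by symmetry it is also the window of $x$ in $\eta|_{(W')^c}$. The orders $x,x',\dots$ and $x',x,\dots$ thus have the same second window and the same residual after it. Their missed sets differ only in the points stranded by $W$ and by $W'$, so \eqref{eq:one} forces $W'$ to strand a point.

\emph{Step 2: postponing atoms.} Go through the atoms once, in sequence. Serve an atom if its current window strands no point, and otherwise postpone it. By \eqref{eq:iff} and induction, the window $W_x$ of a postponed atom $x$ is disjoint from all windows used later, so it remains the window of $x$ and still strands the same atom. By \eqref{eq:iff} again, the windows of any two postponed atoms meet.

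Let $\eta$ be the residual target at the end of this pass, and let $Z$ be the set of atoms of $\mu$ in $\supp(\nu)$ which are not yet covered. Nothing has been stranded, so by \eqref{eq:strand} each $z\in Z$ lies in the support of the residual target at every finite stage. A served atom lies in its own window and hence leaves this support, so $z$ was postponed. The residual target on $W_z$ has not changed since then. Thus $W_z$ is a window of $\eta$, and $z$ and the finite endpoints of $W_z$ lie in $\supp(\eta)$. No point of $\supp(\eta)$ is yet covered, by \eqref{eq:Sx}. In summary:
\begin{equation}\label{eq:Z}
\begin{gathered}
Z\subseteq\supp(\eta),\text{ the windows $W_z$, $z\in Z$, meet pairwise,}\\
\text{and each of them strands a point of $Z$.}
\end{gathered}
\end{equation}
If $Z=\emptyset$, go to Step 5.

\emph{Step 3: the extreme points of $Z$.} After a reflection we may assume that some $W_z$ strands its right endpoint $r_0\in Z$. There is no strictly increasing sequence $(y_n)$ in $Z\cap[r_0,\infty)$. Indeed, $W_{y_n}$ would contain $y_n$ and meet $W_z$, giving $\mu(\{y_n\})\geq\eta([y_1,y_3])>0$ for all $n\geq3$. We may therefore define
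\[
z_+=\max Z,\qquad r=\max\{y\in Z:\eta((y,y+\epsilon))=0\text{ for some }\epsilon>0\}.
\]
Write $W_{z_+}=(l,d)$. Since $d\notin Z$, \eqref{eq:Z} shows that $l$ is stranded and lies in $Z$. The reflected argument now shows that $z_-=\min Z$ exists. As $W_{z_+}$ meets $W_z$,
\[
z_-\leq l<r_0\leq r\leq z_+<d .
\]

\emph{Step 4: covering $Z$.} Put $C=[l,r]$ and $\eta'=\eta|_{C^c}$. Since $\eta$ has no mass immediately beyond either end of $C$, $\supp(\eta)$ is the disjoint union of $\supp(\eta|_C)$ and $\supp(\eta')$. We reserve $\eta|_C$ for $z_+$. Let $m_*>0$ and $z_*>z_+$ be the mass and mean of the rest of its window, $\eta|_{(r,d)}$. In the sum of the postponed atoms, replace the atom at $z_+$ by $m_*\delta_{z_*}$. By Lemma~\ref{lem:window} applied to $z_+$, and since $m_*\delta_{z_*}\cx\eta|_{(r,d)}$, the result precedes $\eta'$ in convex order.

Apply Lemma~\ref{lem:window} twice to this new pair: first to the atom $z_-$, with window $V$, and then to $m_*\delta_{z_*}$, with window $V'$. The interval $W_{z_-}$ contains $z_-\leq l$ and meets $(l,d)$, so it meets $C$. Hence $C\subseteq V$ by Lemma~\ref{lem:nest}. As $V$ is a window of $\eta'$ containing $r$, it has mass to the right of $r$. It therefore meets $I_{\eta|_{(r,d)}}$, which is the window of $m_*\delta_{z_*}$ in $\eta'$. Hence $\overline V\subseteq V'$, again by Lemma~\ref{lem:nest}.

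Let $\pi_{z_-}$ and $\pi_{z_+}$ be the normalised restrictions of $\eta$ to $V\setminus C$ and to $C\cup(V'\setminus V)$. These restrictions have the masses and means of the atoms $z_-$ and $z_+$, and
\[
S_{z_-}=V\cap\supp(\eta'),\qquad
S_{z_+}=\supp(\eta|_C)\cup\big(V'\cap\supp(\eta'|_{V^c})\big).
\]
By \eqref{eq:strand}, these are disjoint subsets of $V'\cap\supp(\eta)$, and they cover that set except for any points stranded by $V$. No such point is in $Z$: the left endpoint of $V$ is less than $z_-$, and a stranded right endpoint in $Z$ would contradict the maximality of $r$. Since $Z\subseteq[z_-,z_*]\subseteq V'$, all of $Z$ is now covered. The residual target is $\eta|_{(V')^c}$.

\emph{Step 5: conclusion.} Serve the remaining atoms in any sequence. Their sets $S_x$ lie in the support of the residual target, which contains no point covered earlier. We obtain a disjoint coupling in which $\Gamma$ is the set of atoms and no atom is missed. Lemma~\ref{lem:absorb}(b) makes it strongly injective, a contradiction.
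\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:seven}]
By Proposition~\ref{prop:atomic} we may assume that the continuous part $\mu_c$ of $\mu$ is non-zero. Serve all the atoms of $\mu$, and let $U$ be the union of their windows. By \eqref{eq:residual}, Proposition~\ref{prop:cts} applies to $(\mu_c,\nu|_{U^c})$. Delete the countably many atoms of $\mu$ from the index set it provides, and call the result $\Gamma_c$. The sets $S_x$, $x\in\Gamma_c$, lie in $U^c$, while those of the atoms lie in $U$. Together the two families form a disjoint coupling of $\mu$ and $\nu$ with Borel missed set, and Lemma~\ref{lem:absorb}(a) makes it strongly injective. For continuous $\mu$, the bounds on the number of points come from Proposition~\ref{prop:cts} and Lemma~\ref{lem:absorb}(a).
\end{proof}

\end{document}
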